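\documentclass[12pt]{iopart}
\usepackage{times}
\newcommand{\al}{\alpha}
\newcommand{\f}{\frac}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title[]{Entropy \& viscosity of strange quark matter: a lower bound for arbitrary screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shear viscosity $\eta$ of a strange star depends on the screening of gluon exchange, which is not known at stellar densities. We prove that, in kinetic theory, causality and unitarity bound $\eta$ from below whatever the screening. The bound holds at every temperature, chemical potential and quark mass, and involves the gluon only through its Euclidean propagator at imaginary time $1/2T$. For massless quarks with static coupling at most $\al$ it gives $\eta/s\ge(1+\mu^2/\pi^2T^2)/72\al$. As $T\to0$ we find the smallest possible viscosity exactly, for any masses. In the massless case 72 is then replaced by 40. At the surface of a strange star at $T=80$ MeV, where $4\pi\eta/s\approx1$ has been proposed, we obtain $4\pi\eta/s>4.3$ for electric exchange. With magnetic exchange included and self-energies no larger than the Debye scale, we obtain $4\pi\eta/s>1.6$.
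\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We show that the shear viscosity $\eta$ of quark matter has a floor which no screening of the gluon can lower, and we determine this floor exactly at low temperature. For massless quarks with entropy density $s$ and chemical potential $\mu\ge0$,
\begin{equation}
\f{\eta}{s}\ \ge\ \f{1}{72\,\al}\left(1+\f{\mu^2}{\pi^2T^2}\right). \label{headline}
\end{equation}
Here $\al$ is an upper limit on the static coupling, and it need not be small. This is a theorem about the Boltzmann equation for quarks, under the hypotheses stated in section~\ref{sec:model}.

Kovtun, Son and Starinets (KSS) conjectured that every fluid has $\eta/s\ge1/4\pi$ \cite{kss}. Laha et al.\ \cite{laha,bagchi} estimated $\eta$ in a mean field model of strange stars from the classical mean free path formula. They concluded that the KSS value is reached at the stellar surface at $T=80$ MeV, where they find $\al_s\approx0.53$ \cite{laha}. The systematic calculations for dense matter \cite{hp,dm} use weak coupling screening and need a Debye mass $m_D\ll\mu$. At the surface, however, $m_D\approx\mu$. An inequality valid for all screening avoids this difficulty. For $\al=0.532$, (\ref{headline}) is stronger than the KSS bound whenever $\mu>4.5\,T$, and the gain grows as $\mu^2/T^2$.

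Section~\ref{sec:model} defines the kinetic theory. Section~\ref{sec:calc} proves the bound, finds its optimal low temperature form and evaluates it at the surface. Section~\ref{sec:disc} discusses earlier work and the limits of the result, and section~\ref{sec:sum} concludes.

\section{Quark matter at finite T}\label{sec:model}

Each flavour $a$ has six spin and colour states, energy $E=(p^2+M_a^2)^{1/2}$ and Fermi function $f_a=1/(e^{(E-\mu_a)/T}+1)$. The masses may depend on density, and a constant mean field is absorbed in $\mu_a$. The entropy density $s$ is that of these quasi-particles. We write
\begin{equation}
d\sigma_a(p)=-\f{df_a}{dp}\,dp,\qquad R_{k,a}=\int_0^\infty p^k\,d\sigma_a(p).
\end{equation}

Consider a quark that goes from $\mathbf p$ to $\mathbf p'=\mathbf p+\mathbf q$, with $\mathbf q$ along the third axis. Put
\[
\omega=E'-E,\qquad \bar E=(E+E')/2,\qquad t=q^2-\omega^2,\qquad u=\omega/2T,
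\]
and let $\mathbf p_\perp=p_\perp\mathbf e$ be the part of $\mathbf p$ normal to $\mathbf q$, at azimuth $\varphi$. The current is $J^\mu=\bar\psi_{p'}\gamma^\mu\psi_p/(2\sqrt{EE'})$. Its spin sum $L^{\mu\nu}=\sum J^\mu J^{\nu*}$, with $\mu,\nu=0,1,2$, is a real symmetric non-negative matrix. In the basis of the time, radial and azimuthal directions its diagonal entries are
\begin{equation}
L_0=\f{4\bar E^2-q^2}{2EE'},\qquad L_r=\f{4p_\perp^2+t}{2EE'},\qquad L_\varphi=\f{t}{2EE'}, \label{L}
\end{equation}
and the only off-diagonal entry is $L_{0r}$. At fixed $q$ and $0<\omega<q$ we sum over transitions with the positive weight
\begin{eqnarray}
\la F\ra&=&\f12\sum_a\int\f{d^3p}{(2\pi)^3}\,\pi\delta(\omega-E'+E)\,(f-f')F\nonumber\\
&=&\f{1}{8\pi q}\sum_a\int d\bar E\,\f{d\varphi}{2\pi}\,EE'(f-f')F. \label{bracket}
\end{eqnarray}
Here $f'=f_a(E')$, and $1/2$ is the colour trace. The Landau damping due to quarks is $I_L=\la L_0\ra$ in the electric channel and $I_T=\la L_r+L_\varphi\ra/2$ in the magnetic one.

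Two quarks scatter with the colour factor of one gluon exchange and the amplitude $D_LJ_1^0J_2^{0*}+D_T\,\mathbf J_{1\perp}\!\cdot\mathbf J_{2\perp}^*$. The retarded propagators $D_i(q,\omega)$, $i=L,T$, include the coupling. They are arbitrary apart from two conditions.

\medskip\noindent{\bf (H1) Causality.} For $\mathrm{Im}\,z>0$,
\begin{equation}
D_i(q,z)=D_i^\infty(q)+\int_{[0,\infty)}\f{\omega^2\,d\nu_i(\omega)}{\omega^2-z^2}, \label{kk}
\end{equation}
with $D_L^\infty$ real, $D_T^\infty=0$, and $\nu_i$ a finite positive measure depending on $q$. On $0<\omega<q$ it has the form $d\nu_i=2\rho_i\,d\omega/\pi\omega$, where $\rho_i=\mathrm{Im}\,D_i$. An atom at $\omega=0$ is allowed and represents a static random colour field.

\medskip\noindent{\bf (H2) Unitarity.} For $0<\omega<q$, $\rho_i\ge|D_i|^2I_i$.

\medskip
Equality in (H2) means that only quarks absorb the gluon. Any excess is absorption by other modes of the medium. These are held in equilibrium and also scatter the quarks. The coupling strength is specified by a third condition, which we use only where stated.

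\medskip\noindent{\bf (H3) Static coupling.} The total weights of $\nu_L$ and $\nu_T$, and also $|D_L^\infty|$, are at most $4\pi\al/q^2$.

\medskip
For example, take causal propagators
\begin{equation}
D_L=-\f{4\pi\al}{q^2+\Pi_L},\qquad D_T=\f{4\pi\al}{q^2-z^2+\Pi_T}, \label{dyson}
\end{equation}
with $\Pi_L\to0$ at infinite frequency. By (\ref{kk}) the total weight of $\nu_i$ is $D_i(q,0)-D_i^\infty$. So (H3) holds whenever the static self-energies are non-negative, however large they are and however they depend on frequency.

Under shear the distribution changes by $f(1-f)\Phi_{jk}$ contracted with the shear rate, where $\Phi_{jk}=\chi_a(p)(\hat p_j\hat p_k-\delta_{jk}/3)$. The variational form of the linearised Boltzmann equation \cite{ziman,amy} is
\begin{equation}
\eta=\sup_\chi\f{S^2}{10\,T\cQ},\qquad S=\f{2T}{\pi^2}\sum_a\int p^3\chi_a\,d\sigma_a. \label{var}
\end{equation}
The collision form $\cQ$ is normalised so that a relaxation time $\tau$ would give $\cQ=6\sum_a\int f(1-f)|\Phi|^2d^3p/[(2\pi)^3\tau]$. For two-body collisions it is one quarter of the sum, over all collisions, of the equilibrium rate times the squared change of $\Phi$.

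Let $\Theta=\Phi(\mathbf p')-\Phi(\mathbf p)$ and $D=\mathrm{diag}(D_L,D_T,D_T)$. When quark 1 absorbs $(\mathbf q,\omega)$ and quark 2 emits it, the total change is $\Theta_1-\Theta_2$. The statistical factor is $(f_1-f_1')(f_2-f_2')/4\sinh^2u$. Summing over the eight gluons, we write
\[
\cQ=8\int\f{d^3q}{(2\pi)^3}\,Q(q),
\]
and the quark-quark part of $Q(q)$ is
\begin{equation}
\f1\pi\int_0^q\f{d\omega}{4\sinh^2u}\,\la\la\,\mathrm{tr}(L_{(1)}DL_{(2)}D^\dagger)\,|\Theta_1-\Theta_2|^2\,\ra\ra. \label{twobody}
\end{equation}
Expand the square. The terms $|\Theta_1|^2+|\Theta_2|^2$ describe one quark scattering off a field of spectral density $|D_i|^2I_i$. The other modes add the same expression with the excess $\rho_i-|D_i|^2I_i$. The total is
\begin{equation}
\fl Q(q)=\int_{[0,q)}\f{\omega\,(K_L\,d\nu_L+K_T\,d\nu_T)}{4\sinh^2u}
-\f2\pi\int_0^q\f{d\omega}{4\sinh^2u}\sum_{jk}\mathrm{tr}(\Gamma_{jk}D\Gamma_{jk}D^\dagger), \label{Q}
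\end{equation}
where
\[
K_L=\la L_0|\Theta|^2\ra,\qquad K_T=\la(L_r+L_\varphi)|\Theta|^2\ra,\qquad \Gamma_{jk}^{\mu\nu}=\la L^{\mu\nu}\Theta_{jk}\ra.
\]
At $\omega=0$ the first integrand is defined by its limit. We call the second term the drag term. Equations (\ref{var}) and (\ref{Q}) define $\eta$.

\section{Calculations \& Results}\label{sec:calc}

Any trial function in (\ref{var}) gives a lower bound. We take $\chi_a=c_ap$ with constants $c_a$, so that
\[
S=\f{2T}{\pi^2}\sum_ac_aR_{4,a},
\]
and bound $\cQ$ from above in three steps.

\medskip\noindent{\bf The drag term.} Electric and magnetic exchange interfere, so the drag term can increase $\cQ$ and cannot be dropped. The matrices $\Gamma_{jk}$ are real and symmetric. Discarding the non-negative terms in $|D_L|^2$ and $|D_T|^2$ gives
\begin{equation}
\fl\sum_{jk}\mathrm{tr}(\Gamma_{jk}D\Gamma_{jk}D^\dagger)\ge2C\,\re(D_LD_T^*),\qquad
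C=\sum_{jk}\sum_{l=1,2}(\Gamma^{0l}_{jk})^2. \label{cross}
\end{equation}
The entry $L^{0l}=L_{0r}e_l$ is odd in $\mathbf e$. The only components of $\Theta$ that are odd in $\mathbf e$ are $\Theta_{3l}=\Theta_{l3}=\beta e_l$ for $l=1,2$, with $\beta$ independent of $\varphi$. The azimuthal average therefore gives $C=\la L_{0r}\beta\ra^2$.

Now $2\beta^2\le|\Theta|^2$, $L_{0r}^2\le L_0L_r$ and $\la L_r\ra\le2I_T$. With $K_r=\la L_r|\Theta|^2\ra$, the Cauchy-Schwarz inequality gives both $C\le I_LK_r/2$ and $C\le I_TK_L$. Taking their geometric mean and using (H2),
\begin{equation}
2C|D_L||D_T|\le(2\rho_LK_L\,\rho_TK_r)^{1/2}\le\rho_LK_L+\f12\rho_TK_r.
\end{equation}
Hence
\begin{equation}
Q(q)\le\int_{[0,q)}\f{\omega\,[\kappa K_L\,d\nu_L+(K_T+K_r/2)\,d\nu_T]}{4\sinh^2u}, \label{step1}
\end{equation}
with $\kappa=2$. For purely electric exchange ($\nu_T=0$) the right side of the inequality in (\ref{cross}) vanishes, and we may take $\kappa=1$.

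\medskip\noindent{\bf The thermal factor.} With $x=(\bar E-\mu_a)/T$ we have $f-f'=\sinh u/(\cosh x+\cosh u)$. Since $\cosh u\ge1$,
\begin{equation}
\f{\omega\,(f-f')}{4\sinh^2u}\le\f{Tu}{\sinh u}\,f_a(\bar E)[1-f_a(\bar E)]. \label{step2}
\end{equation}
The frequency integrals will thus reduce to
\begin{equation}
G_i(q)=T\int\f{u}{\sinh u}\,d\nu_i=\int_0^\infty\f{d\omega}{\pi}\,\f{\rho_i(q,\omega)}{\sinh(\omega/2T)}. \label{G}
\end{equation}
This is the Euclidean propagator at imaginary time $1/2T$.

\medskip\noindent{\bf The kinematics.} Let $P=(\bar E^2-M_a^2)^{1/2}$, $X=q^2/4P^2$ and $Y=1-X$. Also put $\bar p=(p+p')/2$ and $\Delta=p'-p$. The mass shell conditions give $P^2=\bar p^2+(\Delta^2-\omega^2)/4$, and $|\omega|\le|\Delta|$. Therefore
\[
|\Delta|\le q\le2\bar p\le2P.
\]
Heron's formula for the triangle $\mathbf p,\mathbf p',\mathbf q$ gives
\[
p_\perp^2=\f{(q^2-\Delta^2)(4\bar p^2-q^2)}{4q^2}\le P^2Y.
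\]
With $t\le q^2=4P^2X$, (\ref{L}) then yields
\begin{equation}
\fl EE'L_0=2(M_a^2+P^2Y),\qquad EE'\left(\f32L_r+L_\varphi\right)=3p_\perp^2+\f54t\le2P^2\left(\f32+X\right). \label{vertex}
\end{equation}
If $\theta$ is the angle between $\mathbf p$ and $\mathbf p'$, then
\[
\fl\f{|\Theta|^2}{c_a^2}=\f23\Delta^2+2pp'\sin^2\theta
=\f23\left[\Delta^2+3(q^2-\Delta^2)\,\f{4\bar p^2-q^2}{4\bar p^2-\Delta^2}\right].
\]
This increases with $\bar p$ at fixed $q$ and $\Delta$, so we may replace $\bar p$ by $P$. With $\xi=\Delta^2/4P^2$ the square bracket becomes $4P^2[\xi+3Y-3Y^2/(1-\xi)]$. Its maximum over $0\le\xi<1$ is at $\xi=0$ if $\sqrt3Y\ge1$, and at $1-\xi=\sqrt3Y$ otherwise. Thus
\begin{equation}
|\Theta|^2\le\f83c_a^2P^2h(X),\qquad h(X)=3XY+[\max(0,1-\sqrt3Y)]^2. \label{h}
\end{equation}
One has $h\le3X$. The two moments we need are
\begin{eqnarray}
h_0=\int_0^1\f{h}{X}\,dX=\f32+\int_0^{1/\sqrt3}\f{(1-\sqrt3Y)^2}{1-Y}\,dY=1.7295,\nonumber\\
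h_1=\int_0^1h\,dX=\f12+\f{1}{3\sqrt3}=0.6925.\nonumber
\end{eqnarray}

Insert (\ref{step2}), (\ref{vertex}) and (\ref{h}) in (\ref{step1}). Using (\ref{bracket}) and $f(1-f)\,d\bar E=T\,d\sigma_a(P)$,
\begin{eqnarray}
Q(q)\le\f{2T}{3\pi q}\sum_ac_a^2\int_{2P>q}d\sigma_a(P)\,P^2h(X)\,W_a, \label{Qq}\\
W_a=\kappa(M_a^2+P^2Y)\,G_L(q)+(3/2+X)P^2G_T(q).\nonumber
\end{eqnarray}
Integrating over $q$, with $q\,dq=2P^2dX$, gives $\cQ\le(16T^2/3\pi^2)\sum_ac_a^2U_a$, where
\begin{equation}
U_a=\f{1}{\pi T}\int d\sigma_a(P)\,P^4\int_0^1dX\,h(X)\,W_a,\qquad q=2P\sqrt X. \label{U}
\end{equation}
The choice $c_a=R_{4,a}/U_a$ in (\ref{var}) proves the general bound.

\medskip\noindent{\bf Result 1.} {\it Under (H1) and (H2), for all $T$, $\mu_a$ and $M_a$,}
\begin{equation}
\eta\ge\f{3}{40\pi^2T}\sum_a\f{R_{4,a}^2}{U_a}. \label{res1}
\end{equation}

\medskip
Now assume (H3). Since $u\le\sinh u$, we have $G_i\le4\pi\al T/q^2=\pi\al T/P^2X$. Then $U_a\le\al(AR_{4,a}+BM_a^2R_{2,a})$, with $A=\kappa(h_0-h_1)+3h_0/2+h_1$ and $B=\kappa h_0$. For purely electric exchange the magnetic part $3h_0/2+h_1$ is absent. Rounding upwards, we have the following.

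\medskip\noindent{\bf Result 2.} {\it Under (H1)--(H3), for all $T$, $\mu_a$ and $M_a$,}
\begin{equation}
\eta\ge\f{3}{40\pi^2\al T}\sum_a\f{R_{4,a}^2}{AR_{4,a}+BM_a^2R_{2,a}}, \label{res2}
\end{equation}
{\it with $A=5.37$ and $B=3.46$. For purely electric exchange one may take $A=1.04$ and $B=1.73$.}

\medskip
For massless quarks $\sum_aR_{4,a}=\pi^2w$, where $w=Ts+\sum_a\mu_an_a$ is the enthalpy density. So $\eta\ge w/72\al T$. At a common $\mu\ge0$, comparison with the gas of quarks and antiquarks gives
\[
n_a\ge\mu(\mu^2+\pi^2T^2)/\pi^2,\qquad s_a\le T(\mu^2+7\pi^2T^2/15).
\]
Hence $w/Ts\ge1+\mu^2/\pi^2T^2$, which proves (\ref{headline}).

\medskip\noindent{\bf The least viscous medium.} The hypotheses admit a frozen colour field, for which $D_i^\infty=0$ and each $\nu_i$ is an atom of weight $4\pi\al/q^2$ at $\omega=0$. The scattering is then elastic and the drag term vanishes. For any $\chi$ we have $|\Theta|^2=8\chi_a^2XY$ and $EE'(L_0+L_r+L_\varphi)=2(E^2+p^2)$, so
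\begin{equation}
\cQ_{\rm fr}=\f{8\al T^2}{\pi^2}\sum_a\int(E^2+p^2)\chi_a^2\,d\sigma_a. \label{Qfr}
\end{equation}
The supremum in (\ref{var}) is reached at $\chi_a=p^3/(E^2+p^2)$ and equals
\begin{equation}
\eta_{\rm fr}=\f{1}{20\pi^2\al T}\sum_a\int\f{p^6}{E^2+p^2}\,d\sigma_a. \label{etafr}
\end{equation}
Let $\eta_{\min}$ be the infimum of $\eta$ over all propagators obeying (H1)--(H3). For massless quarks we now have, at every temperature,
\begin{equation}
\f{w}{72\al T}\le\eta_{\min}\le\f{w}{40\al T}. \label{twosided}
\end{equation}
The gap closes in the degenerate limit.

\medskip\noindent{\bf Result 3.} {\it Fix $\al$, $M_a$ and $\mu_a>M_a$, and let $p_a=(\mu_a^2-M_a^2)^{1/2}$. Then}
\begin{equation}
\lim_{T\to0}T\eta_{\min}=\f{1}{20\pi^2\al}\sum_a\f{p_a^6}{\mu_a^2+p_a^2}. \label{res3}
\end{equation}

\medskip\noindent{\it Proof.} Equation (\ref{etafr}) gives the upper bound. For the lower bound take any sequence $T\to0$, with any admissible propagators at each $T$. Use $\chi_a=c_ap$ with $c_a=p_a^2/(\mu_a^2+p_a^2)$. It suffices to show that
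\[
\limsup\cQ/T^2\le\lim\cQ_{\rm fr}/T^2.
\]

By (\ref{Qq}), (H3) and $h\le3X$, the function $q^2Q(q)/T^2$ is at most a constant times $q\sum_a\int_{2P>q}(M_a^2+P^2)\,d\sigma_a$. For small $T$ this has a fixed integrable majorant, and it tends to zero for $q>2\max p_a$. By Fatou's lemma we may therefore work at fixed $q<2\max p_a$, with $q\ne2p_a$ for all $a$.

Fix a large number $u_0$. The steps leading to (\ref{Qq}) hold frequency by frequency. They show that the range $u>u_0$ adds at most a constant times $u_0/\sinh u_0$ to $Q(q)/T^2$.

For $u\le u_0$, put $\bar E=\mu_a+Tx$ in (\ref{bracket}) and use $\int(f-f')\,d\bar E=\omega$. By dominated convergence, uniformly in $0<u\le u_0$,
\[
K_i/\omega\to K_i^0,\qquad C/\omega^2\to C^0\ge0,\qquad I_i/\omega\to\gamma_i>0.
\]
The limits are the values for elastic scattering on the Fermi surfaces. They do not depend on the propagators or on $u_0$. Since $\omega^2/4\sinh^2u=T^2(u/\sinh u)^2\le T^2$, this range contributes at most
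\[
T^2\left[\f{4\pi\al}{q^2}(K_L^0+K_T^0)+o(1)\right]
\]
to the first term of (\ref{Q}). That is the frozen field value. It remains to show that the drag term adds nothing in the limit.

By (H2) and (H3),
\begin{equation}
\int_0^{2Tu_0}|D_i|^2d\omega\le\int_0^{2Tu_0}\f{\rho_i}{I_i}\,d\omega\le\f{2\pi^2\al}{q^2\gamma_i}\,[1+o(1)]. \label{L2}
\end{equation}
Choose a smooth even function $\phi\ge0$, supported in $|u|<u_0$, that differs from $(u/\sinh u)^2$ by at most $\epsilon$ on $|u|\le u_0$. We can arrange that $\epsilon\to0$ as $u_0\to\infty$. By (\ref{cross}) and (\ref{L2}), the drag term from $u\le u_0$, divided by $T^2$, is at most
\[
-\f{4C^0}{\pi}\int_0^\infty\phi(u)\,\re(D_LD_T^*)\,d\omega+O(\epsilon)+o(1).
\]
The positivity of both spectral functions lets us remove the complex conjugate:
\begin{equation}
-\re(D_LD_T^*)=-\re(D_LD_T)-2\rho_L\rho_T\le-\re(D_LD_T).
\end{equation}
The new product $F(\zeta)=D_L(q,2T\zeta)D_T(q,2T\zeta)$ is analytic for $\mathrm{Im}\,\zeta>0$. Since $\omega^2/|\omega^2-z^2|\le|z|/\mathrm{Im}\,z$, (\ref{kk}) and (H3) give
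\begin{equation}
|F(\zeta)|\le2\left(\f{4\pi\al}{q^2}\right)^2\f{|\zeta|^2}{(\mathrm{Im}\,\zeta)^2}. \label{Fbound}
\end{equation}
Put $\tilde\phi(u,v)=\phi+iv\phi'-v^2\phi''/2$, a standard device for boundary values \cite{horm}. Differentiating $\int\tilde\phi(u,v)F(u+iv)\,du$ in $v$ and integrating by parts in $u$ gives
\[
\fl\int\phi F(u+i0)\,du=\int\tilde\phi(u,1)F(u+i)\,du-\f i2\int_0^1v^2dv\int\phi'''(u)F(u+iv)\,du.
\]
The limit $v\to0$ is legitimate. Indeed, by (\ref{L2}) each $D_i$ is locally the Cauchy transform of a square integrable function, so it reaches its boundary value in $L^2$.

By (\ref{Fbound}) the right side is bounded independently of $T$ and of the propagators. On the real axis $\re F$ is even, and $d\omega=2T\,du$. Hence
\[
\int_0^\infty\phi\,\re(D_LD_T)\,d\omega=O(T).
\]
Letting $T\to0$ and then $u_0\to\infty$ completes the proof.

\medskip
In this limit $s\simeq T\sum_ap_a\mu_a$. For massless quarks with a common $\mu$, the least possible $\eta/s$ is thus asymptotically $\mu^2/(40\pi^2\al T^2)$.

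\medskip\noindent{\bf The surface of the star.} We take $T=80$ MeV, a common $\mu=400$ MeV, $M_u=M_d=160$ MeV and $M_s=300$ MeV. These masses are close to those given by the ansatz of \cite{laha,bagchi} at baryon density $n_B=4.4\,n_0$, where $n_0=0.17\,{\rm fm}^{-3}$.

Work in units $T=1$, and let $F_k=\int_0^\infty x^kdx/(e^{x-y}+1)$ with $y=\mu-M$. Changing variable to $x=E-M$, and using $pE\le E^2-M^2/2$ in the entropy, gives
\begin{eqnarray}
\fl R_2=2MF_0+2F_1,\qquad R_4=8M^2F_1+12MF_2+4F_3,\nonumber\\
\fl\f{\pi^2s_a}{3}\le M^2F_1+3MF_2+\f43F_3-y\left(\f{M^2}{2}F_0+2MF_1+F_2\right).\nonumber
\end{eqnarray}
The values, from the usual series for Fermi integrals, are in table~\ref{tb:in}. The inequalities $E^2-M^2\le pE\le E^2-M^2/2$ place $n_B$ between $4.2\,n_0$ and $5.3\,n_0$, in agreement with the surface density of \cite{laha}.

\begin{table}
\caption{\label{tb:in}Input at the surface, in units $T=1$. The last column is the upper bound on $\pi^2s_a/3$.}
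\begin{indented}
\item[]\begin{tabular}{@{}llllllllll}
\br
&$M$&$y$&$F_0$&$F_1$&$F_2$&$F_3$&$R_2$&$R_4$&entropy\\
\mr
$u,d$&2&3&3.049&6.096&18.969&75.730&24.39&953.2&90.83\\
$s$&3.75&1.25&1.502&2.158&5.317&17.996&15.58&554.0&74.09\\
\br
\end{tabular}
\end{indented}
\end{table}

Result 2 gives the first two rows of table~\ref{tb:out}. The third row shows how crude Euclidean information sharpens the bound. Suppose the propagators have the form (\ref{dyson}), with no static atom, and that $0\le\Pi_i\le m^2$ on the imaginary frequency axis. From $u/\sinh u\le1/(1+u^2/6)$ and (\ref{kk}),
\[
G_i\le T[D_i(q,0)-D_i(q,i\sqrt{24}\,T)]\le\f{4\pi\al T}{q^2}\,\f{\Lambda_i^2}{q^2+\Lambda_i^2},
\]
with $\Lambda_L^2=m^2$ and $\Lambda_T^2=m^2+24T^2$. At fixed $X$ the last factor is concave in $1/P^2$. We apply Jensen's inequality with the weight $P^4d\sigma_a$ in (\ref{U}), and bound the factor by one in the mass term. Then (\ref{res2}) holds with $B=3.46$ and
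\[
A=\int_0^1\f{h}{X}\left[\f{2Y\lambda_L}{X+\lambda_L}+\f{(3/2+X)\lambda_T}{X+\lambda_T}\right]dX,
\qquad\lambda_i=\max_a\f{\Lambda_i^2R_{2,a}}{4R_{4,a}}.
\]
We set $m=430$ MeV, the one loop Debye mass due to three massless flavours at this $\mu$, $T$ and $\al=0.532$. Then $\lambda_L<0.21$ and $\lambda_T<0.38$, and we use these upper values. The part $3XY$ of $h$ contributes
\begin{eqnarray}
6\lambda_L[(1+\lambda_L)^2\ln(1+1/\lambda_L)-3/2-\lambda_L]\nonumber\\
\quad+\,3\lambda_T[(1+\lambda_T)(3/2-\lambda_T)\ln(1+1/\lambda_T)-1+\lambda_T]=2.642.\nonumber
\end{eqnarray}
The rest of $h$ is supported on $X>0.42$ and contributes less than $0.281$. So $A<2.93$.

\begin{table}
\caption{\label{tb:out}Lower bounds on $4\pi\eta/s$ at the surface at $T=80$ MeV. The last column uses the largest coupling tabulated in \cite{laha}.}
\begin{indented}
\item[]\begin{tabular}{@{}lllll}
\br
Exchange&$A$&$B$&any $\al$&$\al=0.532$\\
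\mr
Electric, any screening&1.04&1.73&$2.31/\al$&4.3\\
Electric and magnetic, any screening&5.37&3.46&$0.51/\al$&0.95\\
Electric and magnetic, $\Pi_i\le(430\,{\rm MeV})^2$&2.93&3.46&$0.87/\al$&1.6\\
\br
\end{tabular}
\end{indented}
\end{table}

\section{Discussions}\label{sec:disc}

The mean free path used by Laha et al.\ \cite{laha} has no Pauli blocking. Their $\eta$ therefore stays finite as $T\to0$, and their $\eta/s$ grows only as $1/T$. Result 2 excludes this for every screening at fixed coupling. The table in their later paper \cite{bagchi} corresponds to $4\pi\eta/s\approx10$ at 10 MeV and $\approx100$ at 1 MeV. For massless quarks with $\mu=400$ MeV and $\al=0.532$, (\ref{headline}) requires at least 53 and 5300.

At 80 MeV, electric exchange, which is the counterpart of a potential model, stays well above the KSS value. So does full gluon exchange with self-energies of the Debye size. With no information at all on the screening, our bound of 0.95 falls just short of excluding saturation at this temperature. The confining Richardson potential of \cite{laha} lies outside (H3). Result 1 does not need (H3), but we have not evaluated it for that potential.

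Heiselberg and Pethick \cite{hp} showed that overdamped magnetic gluons control the viscosity of cold, weakly coupled quark matter. Their result, as quoted in \cite{ss}, is
\[
\eta\simeq4.4\times10^{-3}\,\f{\mu^4m_D^{2/3}}{\al^2T^{5/3}}.
\]
It provides a check of our normalisation. Inserting $\rho_T=4\pi\al\gamma\omega/(q^4+\gamma^2\omega^2)$, with $\gamma=\pi m_D^2/4q$ and $m_D^2=6\al\mu^2/\pi$, in the first term of (\ref{Q}) at small $q$ reproduces this coefficient. The same input in Result 1 gives the same power law, with a coefficient smaller by the factor
\[
\f32\,\f{\int_0^\infty u^{2/3}du/\sinh u}{\int_0^\infty u^{5/3}du/\sinh^2u}=1.96.
\]
So the Euclidean bound is within a factor of two of the known answer in this regime.

Danhoni and Moore \cite{dm} extended the hot QCD calculation to finite $\mu$ and found $\eta/s\propto\mu^2/T^2$ for $\mu\gg T$. That calculation also relies on perturbative screening. Our results show that growth at least this fast holds for all admissible screening, and Result 3 gives its smallest coefficient. In contrast, the holographic models of Hoyos et al.\ \cite{hoyos} have $\eta/s=1/4\pi$ down to low temperature. By Result 2, no quark kinetic theory of the present kind with bounded coupling can imitate them.

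Several ideas used here are borrowed. The closest work on method is that of Lasenby and Prabhu \cite{lp} and DeRocco, Galanis and Lasenby \cite{dgl}. They used Kramers-Kronig sum rules to bound the scattering rate of a dark matter particle in an arbitrary medium. A rate linear in $T$ from slow bosons is familiar from phonons in metals \cite{ziman,hm}. The Euclidean midpoint is often used to estimate low frequency spectral weight, for example in \cite{lsbk}. In our problem the scattered quarks are themselves the medium, which produces the drag term. The control of that term, the midpoint inequality for $\eta$ and the exact minimum (\ref{res3}) are, to our knowledge, new.

As in \cite{hp}, (\ref{twobody}) omits the exchange interference between identical quarks. Its colour factor is $-1/3$ of the direct one, so it can increase $\cQ$ by at most a factor $4/3$. Results 1 and 2 then hold with an extra factor $3/4$, and the first and third rows of table~\ref{tb:out} still exceed one.

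The theory describes unpaired quasi-particles and leaves out gluon radiation, antiquarks and the entropy of gluons. Spectral positivity is a hypothesis on the effective interaction, and need not hold for a gauge fixed propagator of QCD. We have therefore not proved the KSS conjecture for QCD itself. The frozen field is an extreme case allowed by the hypotheses, and a particular screening model can give a much larger viscosity.

\section{Summary and Conclusions}\label{sec:sum}

We have replaced the mean free path estimate for strange quark matter by an inequality that holds for every causal and unitary screened gluon exchange. It needs only Euclidean propagators, and in its simplest form only the static coupling. For massless quarks it determines the least possible viscosity within a factor 1.8 at all temperatures. As $T\to0$ the minimum is known exactly for all masses, and a frozen colour field attains it.

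Within this kinetic theory, cold strange star matter exceeds the KSS value by at least a factor of order $\mu^2/\al T^2$. Even at $T=80$ MeV the surface stays above that value for electric exchange, and for full gluon exchange with self-energies of the Debye size.

\end{document}
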